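\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\LT{LT}
\DeclareMathOperator\supp{supp}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fm{\mathfrak m}
\newcommand\fs{\mathfrak s}
\newcommand\cB{\mathcal B}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cX{\mathcal X}
\newcommand\bbZ{\mathbb Z}
\newcommand\al{\alpha}
\newcommand\gm{\gamma}
\newcommand\Gm{\Gamma}
\newcommand\lm{\lambda}
\newcommand\Lm{\Lambda}
\newcommand\sg{\sigma}
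\newcommand\bsg{{\boldsymbol\sigma}}
\newcommand\blm{{\bar\lambda}}
\newcommand\bmu{{\bar\mu}}
\newcommand\bLm{{\bar\Lambda}}
\newcommand\De{\Delta}
\newcommand\Dei{\Delta_{\mathrm{ind}}}
\newcommand\Deic{\Delta_{\mathrm{ind}}^\times}
\newcommand\Desh{\Delta_{\mathrm{sh}}}
\newcommand\ot{\otimes}

\begin{document}

\title[Multiloop realization of Lie tori]{A short proof of the multiloop realization theorem for Lie tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison, Berman, Faulkner and Pianzola proved that a centreless Lie torus is a multiloop Lie torus exactly when it is finitely generated over its centroid. We give a short proof of this theorem that uses only the axioms for a Lie torus and textbook facts about semisimple Lie algebras. The method is to pass at once to a finite dimensional quotient. The nondegeneracy of its Killing form then shows both that the quotient is simple and that its grading group is finite.
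\end{abstract}

\maketitle

\emph{Lie tori} play the part for extended affine Lie algebras (EALAs) that loop algebras play for affine Kac-Moody algebras. They were introduced by Y.~Yoshii \cite{Y1,Y2}, and E.~Neher \cite{N1,N2} described how every EALA is obtained from a centreless Lie torus by adjoining central elements and derivations. An explicit model for centreless Lie tori therefore gives an explicit model for EALAs.

Such a model was found by B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola. From a finite dimensional simple Lie algebra $\fs$, a sequence $\bsg$ of $n$ commuting finite order automorphisms subject to three conditions (A1)--(A3), and a Cartan subalgebra $\fh$ of the fixed point algebra, they construct a \emph{multiloop Lie torus} $\LT(\fs,\bsg,\fh)$. Their \emph{realization theorem} \cite[Thm.~3.3.1]{ABFP2} says that, over an algebraically closed field of characteristic $0$, a centreless Lie torus $\cL$ of nullity $n\ge1$ has this form precisely when it is \emph{fgc}, that is, finitely generated as a module over its centroid. Our purpose is to give a simpler proof of that theorem (Theorem \ref{thm:realization} below).

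The original proof begins with the structure theory of $\cL$. Serre's theorem identifies the subalgebra of degree $0$, and Yoshii's results on root systems extended by an abelian group $\Lm$ describe the support of $\cL$. The latter results are used to show that the support $\Gm$ of the centroid has finite index in $\Lm$. One then applies the realization theorem for graded-simple algebras, which is deduced in \cite{ABFP1} from a general Correspondence Theorem. Finally, (A2) is checked against a list of irreducible modules and their weights.

The step concerning graded-simple algebras has since been treated by other authors. K.~Iohara and O.~Mathieu \cite[\S2]{IM} give a shorter argument for complex algebras with finite dimensional homogeneous spaces, by studying those spaces as modules for the degree $0$ part of the multiplication algebra. V.~Mazorchuk and K.~Zhao \cite{MZ} give an independent argument for finite grading groups, and use the Correspondence Theorem for infinite ones. These results leave aside the finiteness of $\Lm/\Gm$ and the conditions (A1)--(A3).

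We take the steps in a different order. Knowing nothing about the index of $\Gm$, we form the quotient $\fs$ of $\cL$ by the augmentation ideal of the centroid. It is finite dimensional because $\cL$ is fgc, and a single coroot shows that its Killing form is nondegenerate. The two main points now take a few lines each. A projection of $\fs$ onto a simple ideal has homogeneous components that lift to the centroid of $\cL$, so $\fs$ is simple. A homomorphism $\Lm/\Gm\to\bbZ$ defines a derivation of $\fs$, which is inner and so comes from the centre of the degree $0$ subalgebra; that centre is zero, so $\Lm/\Gm$ is finite. As a result, we need neither the Correspondence Theorem, nor modules over the multiplication algebra, nor the structure theory of the support. Two short direct arguments also replace Serre's theorem and the list of modules.

Several ingredients are borrowed, although we prove each of them. The statements in Section \ref{sec:tori} are known (see \cite[\S3]{N1}, \cite[Lemma 4.4]{Y1} and \cite[Prop.~1.2.2, Lemma 3.2.4]{ABFP2}). In particular, the description of the centroid comes from \cite[Prop.~2.16]{BN} and \cite[\S4.3]{ABFP1}, and our proof of it is close to that of \cite[Lemma 2.2]{IM}. The quotient $\fs$ is a \emph{central image} in the sense of \cite{ABFP1}, where centroids of loop algebras are also computed; it appears again in \cite[Lemma 2.5]{IM}. The semisimplicity of finite dimensional graded-simple Lie algebras is well known (see for example \cite[Prop.~3.1]{PRZ}). Inner derivations are used to bound the rank of a grading group in A.~Elduque's work on fine gradings \cite[Prop.~4.1]{E}. Our contribution is to combine these ideas into a direct proof.

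The paper has three sections. Section \ref{sec:tori} derives from the axioms the few properties of Lie tori that we use. Section \ref{sec:image} constructs $\fs$ and establishes the two main points. Section \ref{sec:realization} defines multiloop Lie tori and completes the proof.

\medskip\noindent
\textbf{Assumptions and notation:}
The base field $k$ is \emph{algebraically closed of characteristic $0$}, and $\Lm$ is a \emph{free abelian group of rank $n\ge1$}. For each $m\ge1$ we fix a primitive $m$th root of unity $\zeta_m\in k$. The \emph{support} of a graded space is the set of degrees of its nonzero homogeneous components. If $\fh$ acts diagonalizably on a Lie algebra $\fg$, then $\De(\fg,\fh)$ is the set of its weights, including $0$. Statement numbers in \cite{ABFP1,ABFP2,E,IM,PRZ} refer to the arXiv versions.

\section{Lie tori}
\label{sec:tori}

\subsection{Definitions and standard facts}

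\begin{notation}
Let $\De$ be a finite irreducible root system, possibly not reduced, in a $k$-space $\cX$. As in \cite{ABFP2}, we count $0$ as a root, and a superscript $\times$ means that $0$ is removed. We write $Q$ for the root lattice, and $\al^\vee\in\cX^*$ and $w_\al$ for the coroot and the reflection attached to $\al\in\De^\times$. Let $\Desh$ be the set of nonzero roots of least length, and let
\[
\Dei=\{0\}\cup\{\al\in\De^\times\mid \tfrac12\al\notin\De\}.
\]
Put $\De_{\mathrm{en}}=\De\cup2\Desh$ if $\De$ has type $\mathrm B_\ell$ with $\ell\ge1$ (where $\mathrm B_1=\mathrm A_1$), and $\De_{\mathrm{en}}=\De$ otherwise.
\end{notation}

\begin{remark}
Besides linear algebra and the elementary divisor theorem, we use only the following facts. For (F1) and (F2) see \cite[chap.~VI, \S\S1, 4]{B}, and for (F3) and (F4) see \cite[\S\S5--8, 15, 20, 21]{H}.
\begin{itemize}
\item[(F1)] $\Dei$ is a reduced irreducible root system with the same root lattice and Weyl group as $\De$, and $\De\subseteq(\Dei)_{\mathrm{en}}$. The coroots of $\Deic$ span $\cX^*$, and any two elements of $\Deic$ are joined by a chain in $\Deic$ whose consecutive terms are not orthogonal.
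\item[(F2)] $\Desh$ lies in $\Dei$, spans $\cX$, and is a single Weyl group orbit.
\item[(F3)] A finite dimensional Lie algebra with nondegenerate Killing form is a direct sum of simple ideals, and all of its derivations are inner.
\item[(F4)] Let $\fg$ be a finite dimensional simple Lie algebra with Cartan subalgebra $\fh$. Then $\De(\fg,\fh)$ is a reduced root system. A finite dimensional $\fg$-module is completely reducible and is the sum of its weight spaces. Its set of weights is stable under the Weyl group, and contains $\beta-\al$ whenever it contains $\beta$ and $\al$ is a nonzero root with $\langle\beta,\al^\vee\rangle>0$.
\end{itemize}
\end{remark}

If $\cL=\bigoplus\cL_\al^\lm$ is graded by $Q\times\Lm$, we put $\cL_\al=\bigoplus_\lm\cL_\al^\lm$ and $\cL^\lm=\bigoplus_\al\cL_\al^\lm$.

\begin{definition}
A $Q\times\Lm$-graded Lie algebra $\cL$ is a \emph{Lie $\Lm$-torus of type $\De$}, and is said to have \emph{nullity} $n$, if the following hold.
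\begin{itemize}
\item[(LT1)] $\cL_\al=0$ for $\al\notin\De$.
\item[(LT2)] (i) $\cL_\al^0\ne0$ for $\al\in\Deic$.

\noindent (ii) Whenever $\al\ne0$ and $\cL_\al^\lm\ne0$, we can write $\cL_\al^\lm=ke_\al^\lm$ and $\cL_{-\al}^{-\lm}=kf_\al^\lm$ in such a way that $\ad[e_\al^\lm,f_\al^\lm]$ acts on each $\cL_\beta$ as the scalar $\langle\beta,\al^\vee\rangle$.
\item[(LT3)] The spaces $\cL_\al$ with $\al\ne0$ generate $\cL$.
\item[(LT4)] The set of $\lm$ with $\cL^\lm\ne0$ generates $\Lm$.
\end{itemize}
\end{definition}

\begin{definition}
Let $\cL$ and $\cL'$ be Lie algebras graded by $Q\times\Lm$ and $Q'\times\Lm'$. A \emph{bi-isomorphism} is a Lie algebra isomorphism $\cL\to\cL'$ that maps each $\cL_\al^\lm$ onto ${\cL'}_{\varphi_r(\al)}^{\varphi_e(\lm)}$, for some group isomorphisms $\varphi_r:Q\to Q'$ and $\varphi_e:\Lm\to\Lm'$.
\end{definition}

\subsection{The root grading pair}

\emph{Until the end of Section \ref{sec:image}, $\cL$ is a Lie $\Lm$-torus of type $\De$ with zero centre.} We set
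\[
\fg=\cL^0\quad\text{and}\quad\fh=\cL_0^0.
\]

\begin{lemma}
\label{lem:h}
We can identify $\fh$ with $\cX^*$ so that $[e_\al^\lm,f_\al^\lm]=\al^\vee$ and $[h,x]=\langle\beta,h\rangle x$ for $h\in\fh$, $x\in\cL_\beta$.
\end{lemma}

\begin{proof}
The space $\sum_{\al\ne0}(\cL_\al+[\cL_\al,\cL_{-\al}])$ is an ideal, so it equals $\cL$ by (LT3). Hence the elements $[e_\al^\lm,f_\al^\lm]$ span $\fh$. For $t\in\cX^*$, let $\partial_t$ act on each $\cL_\beta$ as $\langle\beta,t\rangle$. Then $\ad[e_\al^\lm,f_\al^\lm]=\partial_{\al^\vee}$, so $\ad\fh=\{\partial_t\mid t\in\cX^*\}$ by (LT2)(i) and (F1). The map $\ad$ is injective since $\cL$ is centreless, and $t\mapsto\partial_t$ is injective by (LT2)(i).
\end{proof}

We make this identification from now on. Thus $\fh^*=\cX$, and the $\cL_\beta$ are the weight spaces of $\fh$ in $\cL$. Also, $\fg$ is finite dimensional by (LT1) and (LT2)(ii).

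\begin{proposition}
\label{prop:simple}
\textup{(i)} The only $\Lm$-graded ideals of $\cL$ are $0$ and $\cL$.

\textup{(ii)} $\fg$ is simple, $\fh$ is a Cartan subalgebra of $\fg$, and $\De(\fg,\fh)=\Dei$.
\end{proposition}

\begin{proof}
Let $\cM$ be either $\cL$ or $\fg$. In both cases $\cM$ is centreless and is generated by the spaces $\cM_\al$, $\al\ne0$. For $\cL$ this is assumed. For $\fg$ it holds because $\fh$ is spanned by the elements $[e_\al^0,f_\al^0]$, while a central element lies in $\fh$ and is annihilated by $\Dei$.

Let $\cI\ne0$ be a $\Lm$-graded ideal of $\cM$; if $\cM=\fg$, this is any nonzero ideal. Being stable under $\ad\fh$, it is $Q\times\Lm$-graded. If $\cI\subseteq\cM_0$, then $[\cI,\cM_\al]\subseteq\cI\cap\cM_\al=0$ for $\al\ne0$, so $\cI$ is central, a contradiction. Hence $\cI$ contains some $e_\al^\lm$, and with it $\al^\vee$. Now if $\cI$ contains a coroot $\al^\vee$, and $\beta\in\Deic$ satisfies $\langle\beta,\al^\vee\rangle\ne0$, then $\cI$ contains $e_\beta^0$ and so $\beta^\vee$. By (F1), it follows that $\fh\subseteq\cI$. Therefore $\cM_\al=[\fh,\cM_\al]\subseteq\cI$ for $\al\ne0$, and $\cI=\cM$.

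This proves (i) and the simplicity of $\fg$. Since $\fh$ is its own zero weight space in $\fg$, it is a Cartan subalgebra. Finally, $\De(\fg,\fh)$ is reduced and lies between $\Dei$ and $\De$, so it equals $\Dei$.
\end{proof}

\begin{lemma}
\label{lem:module}
If $\cL^\lm$ is finite dimensional, then as a $\fg$-module it is the direct sum of a trivial module and at most one nontrivial irreducible module.
\end{lemma}

\begin{proof}
Let $V$ be a nontrivial irreducible submodule. As $\fg$ is simple, $V$ is faithful, so it has a weight $\beta\in\De^\times$. By (F2), there is $\al\in\Desh$ with $\langle\beta,\al^\vee\rangle>0$. If $\beta$ is not short, then
\[
0<\langle\al,\beta^\vee\rangle\le 2|\al|/|\beta|<2 .
\]
So $\langle\al,\beta^\vee\rangle=1$, and $\beta-\al=-w_\beta(\al)$ is a short root, which is a weight of $V$ by (F4). In either case some short root is a weight of $V$, and hence all of them are. Since $\dim\cL_\al^\lm\le1$ for $\al\in\Desh$, a decomposition of $\cL^\lm$ into irreducible modules has at most one nontrivial summand.
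\end{proof}

\subsection{The centroid}

\begin{definition}
The \emph{centroid} $C(\cB)$ of a Lie algebra $\cB$ is the algebra of linear maps $c:\cB\to\cB$ with $c[x,y]=[x,cy]$ for all $x,y$. We call $\cB$ \emph{fgc} if it is a finitely generated $C(\cB)$-module.
\end{definition}

\begin{remark}
\label{rem:components}
Suppose that $\cB$ is graded by an abelian group and $c\in C(\cB)$. For $x\in\cB^\lm$, let $c^\gm x$ be the component of $cx$ in $\cB^{\lm+\gm}$. This defines a linear map $c^\gm$ of degree $\gm$, and $cx=\sum_\gm c^\gm x$ is a finite sum for each $x$. Comparing components in $c[x,y]=[x,cy]$, for homogeneous $x$ and $y$, shows that $c^\gm\in C(\cB)$.
\end{remark}

Let $C=C(\cL)$, let $C^\gm$ be the space of elements of $C$ of degree $\gm\in\Lm$, and let $\Gm=\{\gm\in\Lm\mid C^\gm\ne0\}$.

\begin{lemma}
\label{lem:centroid}
$\Gm$ is a subgroup of $\Lm$, and $C$ has a basis $\{c_\gm\}_{\gm\in\Gm}$ with $c_\gm\in C^\gm$, $c_0=1$ and $c_\gm c_\delta=c_{\gm+\delta}$.
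\end{lemma}

\begin{proof}
The kernel and image of an element of $C^\gm$ are graded ideals. So, by Proposition \ref{prop:simple}(i), a nonzero element of $C^\gm$ is invertible, with inverse in $C^{-\gm}$. Hence $\Gm$ is a subgroup.

Fix $\al\in\Deic$ and put $e=e_\al^0$. Since $C$ commutes with $\ad\fh$, the map $c\mapsto ce$ embeds $C^\gm$ in $\cL_\al^\gm$, so $\dim C^\gm\le1$. For any $c\in C$ we have $c^\gm e=0$, and hence $c^\gm=0$, for all but finitely many $\gm$. Thus $C=\bigoplus_\gm C^\gm$.

Next, $\cL=[\cL,\cL]$ by Proposition \ref{prop:simple}(i), and $cc'[x,y]=[cx,c'y]=c'c[x,y]$ for $c,c'\in C$. So $C$ is commutative. Choose $0\ne c_\gm\in C^\gm$ for $\gm$ in a basis of the free abelian group $\Gm$, and extend multiplicatively.
\end{proof}

\section{The central image}
\label{sec:image}

\subsection{The construction}

\begin{construction}
\label{con:image}
Let $\fm$ be the ideal of $C$ spanned by the elements $c_\gm-1$, so that $C=k1\oplus\fm$. Then $\fm\cL$ is an ideal of $\cL$. We set
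\[
\fs=\cL/\fm\cL\quad\text{and}\quad\bLm=\Lm/\Gm,
\]
with quotient maps $\pi:\cL\to\fs$ and $\lm\mapsto\blm$. Since $c_\gm\cL^\lm=\cL^{\lm+\gm}$ and $\pi c_\gm=\pi$, the space $\fs^\blm:=\pi(\cL^\lm)$ depends only on $\blm$.
\end{construction}

Let $k[\Lm]=\bigoplus_\lm kz^\lm$ be the group algebra of $\Lm$.

\begin{lemma}
\label{lem:loop}
The spaces $\fs^\blm$ form a $\bLm$-grading of $\fs$, and the rule $x\mapsto\pi(x)\ot z^\lm$, for $x\in\cL^\lm$, defines an isomorphism of $\Lm$-graded Lie algebras
\begin{equation}
\label{eq:loop}
\cL\;\simeq\;\bigoplus_{\lm\in\Lm}\fs^\blm\ot z^\lm\;\subseteq\;\fs\ot k[\Lm].
\end{equation}
If $\cL$ is fgc, then $\fs$ is finite dimensional.
\end{lemma}

\begin{proof}
Let $\Theta$ be any set of coset representatives for $\Gm$ in $\Lm$, and put $\cL^\Theta=\bigoplus_{\theta\in\Theta}\cL^\theta$. By Lemma \ref{lem:centroid}, the natural map $C\ot\cL^\Theta\to\cL$ is an isomorphism of $C$-modules. Hence $\cL=\cL^\Theta\oplus\fm\cL$. So $\fs$ is the direct sum of the spaces $\fs^\blm$, and, as any $\lm$ can be included in $\Theta$, the map $\pi:\cL^\lm\to\fs^\blm$ is bijective for all $\lm$. Since $\pi$ preserves brackets, this gives the first statement. For the second, $\pi$ sends a set of $C$-module generators of $\cL$ to a spanning set of $\fs$.
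\end{proof}

We identify the two sides of \eqref{eq:loop}, and we identify $\fg$ with $\fs^{\bar0}$ by means of $\pi$. Then $\pi:\cL^\lm\to\fs^\blm$ is an isomorphism of $\fg$-modules. So, writing $\fs_\al$ for the weight spaces of $\fh$ in $\fs$, we have
\begin{equation}
\label{eq:weights}
\cL_\al^\lm=(\fs_\al\cap\fs^\blm)\ot z^\lm
\quad\text{and}\quad
\Dei\subseteq\De(\fs,\fh)\subseteq\De .
\end{equation}

\subsection{Simplicity and finiteness}

\begin{proposition}
\label{prop:key}
Suppose that $\cL$ is fgc. Then \textup{(i)} $\fs$ is simple, and \textup{(ii)} $\bLm$ is finite.
\end{proposition}

\begin{proof}
If $\cI$ is a $\bLm$-graded ideal of $\fs$, then $\bigoplus_\lm\cI^\blm\ot z^\lm$ is a $\Lm$-graded ideal of $\cL$. So, by Proposition \ref{prop:simple}(i), the only graded ideals of $\fs$ are $0$ and $\fs$.

Let $\kappa$ be the Killing form of $\fs$. An operator of nonzero degree has trace $0$, so $\kappa(\fs^\blm,\fs^\bmu)=0$ unless $\blm+\bmu=\bar0$. Hence the radical of $\kappa$ is a graded ideal. It is not all of $\fs$, since for $\al\in\Deic$
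\[
\kappa(\al^\vee,\al^\vee)=\sum_{\beta\in\De}\dim(\fs_\beta)\,\langle\beta,\al^\vee\rangle^2
\]
is a positive integer. Therefore $\kappa$ is nondegenerate, and (F3) applies to $\fs$.

(i) Write $\fs$ as a direct sum of simple ideals, and let $p\in C(\fs)$ be the projection onto one of them. For $\mu\in\Lm$, the component $p^\bmu$ lies in $C(\fs)$ by Remark \ref{rem:components}, so
\[
u\ot z^\lm\mapsto p^\bmu(u)\ot z^{\lm+\mu}\qquad(u\in\fs^\blm)
\]
is an element of $C^\mu$. If $\mu\notin\Gm$, then $C^\mu=0$ and so $p^\bmu=0$. Thus $p$ has degree $\bar0$. Its image is then a nonzero graded ideal, so it is all of $\fs$.

(ii) Let $d:\bLm\to\bbZ$ be a homomorphism. The map that acts on each $\fs^\blm$ as the scalar $d(\blm)$ is a derivation, so it equals $\ad x$ for some $x\in\fs$. As this map has degree $\bar0$, we may replace $x$ by its component in $\fs^{\bar0}=\fg$. But $[x,\fg]=d(\bar0)\fg=0$ and $\fg$ is simple, so $x=0$. Hence $d$ vanishes on the support of $\fs$, which generates $\bLm$ by (LT4). So the finitely generated abelian group $\bLm$ has no nonzero homomorphism to $\bbZ$, and it is finite.
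\end{proof}

\section{Multiloop realization}
\label{sec:realization}

\subsection{Multiloop Lie tori}

\begin{definition}[{\cite[\S3.2]{ABFP2}}]
\label{def:multiloop}
Let $\fs$ be a finite dimensional simple Lie algebra, and let $\bsg=(\sg_1,\dots,\sg_n)$ be commuting automorphisms of $\fs$ of finite orders $m_1,\dots,m_n$. For $\lm=(\ell_1,\dots,\ell_n)\in\bbZ^n$, with image $\blm$ in $\bigoplus_i\bbZ/(m_i)$, put
\[
\fs^\blm=\{u\in\fs\mid\sg_iu=\zeta_{m_i}^{\ell_i}u\text{ for all }i\}.
\]
Let $\fh$ be a Cartan subalgebra of the fixed point algebra $\fg=\fs^{\bar0}$, and assume the following.
\begin{itemize}
\item[(A1)] $\fg$ is simple.
\item[(A2)] For $\blm\ne\bar0$, the $\fg$-module $\fs^\blm$ has the form $U^\blm\oplus V^\blm$, where $U^\blm$ is trivial, and $V^\blm$ is either $0$ or irreducible of dimension $>1$ with all of its weights in $\De(\fg,\fh)_{\mathrm{en}}$.
\item[(A3)] The group $\langle\sg_1,\dots,\sg_n\rangle$ has order $m_1\cdots m_n$.
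\end{itemize}
The \emph{multiloop Lie $\bbZ^n$-torus} determined by these data is the Lie algebra
\[
\LT(\fs,\bsg,\fh)=\bigoplus_{\lm\in\bbZ^n}\fs^\blm\ot z^\lm\;\subseteq\;\fs\ot k[z_1^{\pm1},\dots,z_n^{\pm1}],
\]
where $z^\lm=z_1^{\ell_1}\cdots z_n^{\ell_n}$. It is graded by $Q'\times\bbZ^n$, where $Q'$ is the $\bbZ$-span of $\De(\fs,\fh)$, and its component of degree $(\al,\lm)$ is $(\fs_\al\cap\fs^\blm)\ot z^\lm$.
\end{definition}

\begin{remark}
The name reflects the fact that this graded algebra always satisfies (LT1)--(LT4) \cite[Prop.~3.2.5]{ABFP2}. That fact is not needed for either implication below, since bi-isomorphism is a relation between graded algebras.
\end{remark}

\subsection{The realization theorem}

\begin{theorem}[Allison, Berman, Faulkner and Pianzola]
\label{thm:realization}
Let $k$ be algebraically closed of characteristic $0$, and let $\cL$ be a centreless Lie $\Lm$-torus of nullity $n\ge1$. Then $\cL$ is fgc if and only if it is bi-isomorphic to a multiloop Lie $\bbZ^n$-torus.
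\end{theorem}

\begin{proof}
``$\Leftarrow$'' Multiplication by $z_i^{\pm m_i}$ belongs to the centroid of $\LT(\fs,\bsg,\fh)$. Under these operators, the algebra is generated by the finitely many finite dimensional spaces $\fs^\blm\ot z^\lm$ with $0\le\ell_i<m_i$ for all $i$. So it is fgc, as is any Lie algebra isomorphic to it.

``$\Rightarrow$'' Let $\fs$ be as in Construction \ref{con:image}. By Lemma \ref{lem:loop} and Proposition \ref{prop:key}, $\fs$ is finite dimensional and simple, and $\Gm$ has finite index in $\Lm$. By the elementary divisor theorem, we can identify $\Lm$ with $\bbZ^n$ so that $\Gm=m_1\bbZ\times\dots\times m_n\bbZ$ for some positive integers $m_i$. Let $\sg_i$ act on $\fs^\blm$ as the scalar $\zeta_{m_i}^{\ell_i}$, where $\lm=(\ell_1,\dots,\ell_n)$. Then $\sg_1,\dots,\sg_n$ are commuting automorphisms of $\fs$, and the $\fs^\blm$ are their simultaneous eigenspaces.

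A product $\sg_1^{a_1}\cdots\sg_n^{a_n}$ is the identity exactly when the character $\lm\mapsto\prod_i\zeta_{m_i}^{a_i\ell_i}$ is trivial on the $\Lm$-support of $\cL$. By (LT4), this means that the character is trivial on $\bbZ^n$, that is, $m_i$ divides $a_i$ for all $i$. Hence $\sg_i$ has order $m_i$, and (A3) holds.

By Proposition \ref{prop:simple}(ii), the fixed point algebra $\fs^{\bar0}=\fg$ is simple with Cartan subalgebra $\fh$, which gives (A1). Each $\fs^\blm\simeq\cL^\lm$ is finite dimensional, so it decomposes as in Lemma \ref{lem:module}. A nontrivial module for the simple algebra $\fg$ has dimension $>1$, and the weights of $\fs^\blm$ lie in $\De\subseteq(\Dei)_{\mathrm{en}}=\De(\fg,\fh)_{\mathrm{en}}$. This gives (A2).

Thus $\LT(\fs,\bsg,\fh)$ is defined. By \eqref{eq:weights} and (F1), the $\bbZ$-span of $\De(\fs,\fh)$ is $Q$, and \eqref{eq:loop} is a bi-isomorphism of $\cL$ onto $\LT(\fs,\bsg,\fh)$.
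\end{proof}

\begin{thebibliography}{ABFP2}

\bibitem[ABFP1]{ABFP1} B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola, \emph{Realization of graded-simple algebras as loop algebras}, Forum Math. \textbf{20} (2008), 395--432; arXiv:math/0511723.

\bibitem[ABFP2]{ABFP2} B.~Allison, S.~Berman, J.~Faulkner and A.~Pianzola, \emph{Multiloop realization of extended affine Lie algebras and Lie tori}, Trans. Amer. Math. Soc. \textbf{361} (2009), 4807--4842; arXiv:0709.0975.

\bibitem[BN]{BN} G.~Benkart and E.~Neher, \emph{The centroid of extended affine and root graded Lie algebras}, J. Pure Appl. Algebra \textbf{205} (2006), 117--145.

\bibitem[B]{B} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[E]{E} A.~Elduque, \emph{Fine gradings and gradings by root systems on simple Lie algebras}, arXiv:1303.0651.

\bibitem[H]{H} J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, New York, 1972.

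\bibitem[IM]{IM} K.~Iohara and O.~Mathieu, \emph{Classification of simple Lie algebras on a lattice}, arXiv:1107.2082.

\bibitem[MZ]{MZ} V.~Mazorchuk and K.~Zhao, \emph{Graded simple Lie algebras and graded simple representations}, arXiv:1504.05114.

\bibitem[N1]{N1} E.~Neher, \emph{Lie tori}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{26} (2004), 84--89.

\bibitem[N2]{N2} E.~Neher, \emph{Extended affine Lie algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{26} (2004), 90--96.

\bibitem[PRZ]{PRZ} D.~Pagon, D.~Repov\v{s} and M.~Zaicev, \emph{Group gradings on finite dimensional Lie algebras}, arXiv:1602.05799.

\bibitem[Y1]{Y1} Y.~Yoshii, \emph{Root systems extended by an abelian group and their Lie algebras}, J. Lie Theory \textbf{14} (2004), 371--394.

\bibitem[Y2]{Y2} Y.~Yoshii, \emph{Lie tori---a simple characterization of extended affine Lie algebras}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 739--762.

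\end{thebibliography}

\end{document}
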